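\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{assume}[subsection]{Assumption}
\newtheorem{ack}[subsection]{Acknowledgements}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Realizing $\Pi$-algebras by coherent resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

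\begin{abstract}
We give a short proof of Blanc's theorems that classes in the Quillen cohomology of a $\Pi$-algebra obstruct its realization by a space, and obstruct the equivalence of two realizations. The classes are the ordinary obstructions to making a free resolution homotopy coherent. A dimension-shifting argument identifies the groups in which they lie.
\end{abstract}
\maketitle

\section{Introduction}

The homotopy groups of a pointed connected space $X$, together with the compositions and Whitehead products acting on them, form a $\Pi$-algebra $\pi_*X$. This does not determine $X$, and not every abstract $\Pi$-algebra $J$ arises from a space. In \cite{B2}, Blanc showed that both failures are measured by the Quillen cohomology of $J$ with coefficients in its loop modules $\Omega^nJ$ (see \S\ref{sloop} and \S\ref{sres} below). We give an elementary proof of his two theorems:

\begin{tha}
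Let $X$ and $X'$ be pointed connected spaces, with isomorphisms $\pi_*X\cong J\cong\pi_*X'$. There are successively defined difference obstructions
$$\delta_n\in H^{n+1}(J;\Omega^nJ)\qquad(n\geq1).$$
They all vanish, for suitable choices, if and only if there is a weak equivalence $X\simeq X'$ inducing the identity of $J$.
\end{tha}

\noindent(See Theorems \ref{tdiff} and \ref{tequiv}.) The class $\delta_n$ belongs to a partially constructed equivalence. It is zero exactly when the construction can be carried one step further, possibly after revising its last step.

\begin{thb}
For any $\Pi$-algebra $J$ there are successively defined characteristic classes
$$\chi_n\in H^{n+2}(J;\Omega^nJ)\qquad(n\geq1).$$
They all vanish, for suitable choices, if and only if $J$ is realized by a space.
\end{thb}

\noindent(See Theorems \ref{texist} and \ref{treal}.) As in \cite{B2}, a non-zero class may force one to reconsider earlier choices. The resolution of $J$ used to define the two sequences is immaterial (Proposition \ref{pinv}).

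The proofs in \cite{B2} and \cite{BDG} construct a Postnikov tower in the resolution model category of simplicial spaces \cite{DKS1,DKS2}. Pstr\k{a}gowski's streamlined proof \cite{P} does the same for product-preserving presheaves. All three need a Postnikov theory for these auxiliary objects, and the spiral exact sequence to relate it to algebra.

None of this is used here. A free resolution $A$ of $J$ is a simplicial object in the homotopy category of wedges of spheres, and we try to make it coherent, one dimension at a time. The obstructions are maps from boundaries of cubes to function complexes. They form a cocycle on $\Delta^{op}$ with coefficients in $\Omega^nA$. The main point is that these coefficients may be replaced by $\Omega^nJ$. Indeed, $\Omega^nA$ resolves $\Omega^nJ$ by a mere reindexing, and acyclic coefficients have no higher cohomology (Lemma \ref{lvan}).

Apart from classical facts about simplicial objects, we quote two results: the rectification of coherent diagrams, and the spectral sequence of a simplicial space. Both are stated in \S\ref{squote}. Until that point we work in a general model category, so the other settings of \cite{B2}, including the rational one, are covered as well.

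\subsection{notation and conventions}
We write $\Gamma$ for $\Delta^{op}$, and $NI$ for the nerve of a small category $I$. An $m$-simplex of $NI$ is a string $(f_1,\dots,f_m)$ of composable arrows, with $f_1$ applied first. A subcategory is identified with its nerve. The cube $\square^r=\Delta[1]^r$ has its product cell structure, coordinates $t_1,\dots,t_r$, and oriented boundary $\sum_k(-1)^k([t_k=0]-[t_k=1])$. The constant simplicial object on $X$ is $cX$.

\subsection{organization}
Section \ref{ccoh} constructs the obstruction cocycle of a diagram. Section \ref{ccalc} computes the relevant cohomology when the diagram is a resolution, or a map of resolutions. Section \ref{cobs} deduces the theorems.

\begin{ack}
The idea of realizing $J$ by rectifying a resolution comes from \cite{B1}, where it leads to higher homotopy operations. Lemma \ref{lobs} is a direct form of the obstruction theory of Dwyer, Kan and Smith \cite{DKSm}, written with the cochains of Baues and Wirsching \cite{BW}; for a cubical account of that theory see \cite{BJT1}. Our construction of $\delta_n$ for Theorem A is a variant of Bousfield's obstruction theory for cosimplicial spaces \cite{Bo}.

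The closest earlier work is that of Baues and Blanc \cite{BB} and of Blanc, Johnson and Turner \cite{BJT2}. These papers compare rectification obstructions with the Quillen cohomology classes, taking the theory of the latter as given. What is added here is the direct calculation of Section \ref{ccalc}, which makes that theory unnecessary for Theorems A and B. Its method is the standard use of coinduced modules. Balderrama and Pstr\k{a}gowski \cite{BP} have recently obtained much more general results from the Postnikov tower of the category of free objects, through a deformation theory for its $\infty$-category of models.
\end{ack}

\section{Coherent diagrams}\label{ccoh}

We first fix the algebraic notions, and then describe the obstruction to improving a partially coherent diagram.

\begin{assume}
Let $\C$ be a pointed model category with a chosen set of homotopy cogroup objects, closed under suspension. Let $\F$ consist of the objects weakly equivalent to coproducts of these. The main example is that of pointed spaces, with the spheres $S^k$ ($k\geq1$).

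We regard $\C$ as enriched in Kan complexes $\map(X,Y)$, with $\pi_0\map(X,Y)=[X,Y]$. For spaces, use CW complexes and the usual function complexes; in general, use a fibrant model of the simplicial localization \cite{DK}. For $P\in\F$, the complex $\map(P,Y)$ is a grouplike $H$-space, so its components are simple.
\end{assume}

\subsection{algebras and modules}
A \emph{$\Pi$-algebra} is a functor $B:(\ho\F)^{op}\to\mathrm{Set}$ taking coproducts to products. An example is $\pi_*Y=[-,Y]$. The \emph{free} $\Pi$-algebras are the $\pi_*P$ with $P\in\F$, and Yoneda's lemma gives
\begin{equation}\label{eyon}
\Hom(\pi_*P,B)=B(P),\qquad\Hom(\pi_*P,\pi_*Y)=[P,Y].
\end{equation}
A cogroup structure on $P$ makes $B(P)$ a group, naturally in $B$.

A \emph{$B$-module} is an abelian group object $M\to B$ in the category of $\Pi$-algebras over $B$. For $x\in B(P)$, we write $M(P,x)$ for the fiber of $M(P)$ over $x$, an abelian group. Kernels, cokernels, products and pullbacks of modules are formed fiber by fiber. Each $M(P,x)$ is a coset of $M(P,0)$ in the group $M(P)$. Hence a map of $B$-modules is onto as soon as it is onto on the fibers over $0$.

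\subsection{loop modules}\label{sloop}
Let $P\in\F$, and let $K$ be a finite wedge of spheres. The object $P\wedge K_+$ corepresents $\map(K,\map(P,-))$. The $H$-space structure splits it as $P\vee(P\wedge K)$, naturally in $K$, so it lies in $\F$. For $n\geq1$, put
$$(\Omega^nB)(P):=B(P\wedge S^n_+)\cong B(P)\times B(\Sigma^nP).$$
The base point and the pinch map of $S^n$ make $\Omega^nB$ a $B$-module, with $(\Omega^nB)(P,0)=B(\Sigma^nP)$. This is the usual loop module (see \cite[\S9.4]{DKS2}). Since the components of $\map(P,Y)$ are simple,
\begin{equation}\label{eloop}
(\Omega^n\pi_*Y)(P,[g])=\pi_n(\map(P,Y),g),
\end{equation}
naturally in $P$ and $Y$.

\subsection{cochains}
Let $A$ be an $I$-diagram of $\Pi$-algebras. An \emph{$A$-module} $G$ is a diagram of modules $G_i\to A_i$ lying over it. For $f:i\to j$, let $G(f)$ be the abelian group of lifts of $A(f):A_i\to A_j$ to $G_j$. If $A_i=\pi_*P$ is free, this is just the fiber $G_j(P,A(f))$.

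For a simplex $\sigma=(f_1,\dots,f_m)$, put $G(\sigma)=G(f_m\cdots f_1)$. Define $C^m(I;G)=\prod_\sigma G(\sigma)$, with coboundary
$$(Dc)(\tau)=f_1^*c(d_0\tau)+\sum_{k=1}^m(-1)^kc(d_k\tau)+(-1)^{m+1}(f_{m+1})_*c(d_{m+1}\tau)$$
for $\tau=(f_1,\dots,f_{m+1})$. Here $f^*$ and $f_*$ denote pre- and post-composition. The cochains vanishing on a simplicial subset $L\subseteq NI$ form a subcomplex $C^*(I,L;G)$. It comes from a cosimplicial abelian group, so its cohomology $H^*(I,L;G)$ can also be computed with normalized cochains.

\subsection{the coherent nerve}\label{snerve}
Let $\N$ be the homotopy coherent nerve of $\C$ (see \cite[\S1.1.5]{L}). An $m$-simplex $\sigma$ of $\N$, with vertices $Y_0,\dots,Y_m$, consists of its proper faces and a cube $\square^{m-1}\to\map(Y_0,Y_m)$, subject to two conditions for $0<k<m$:
\begin{enumerate}
\item[(a)] the facet $t_k=0$ is the cube of $d_k\sigma$;
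\item[(b)] the facet $t_k=1$, namely $\square^{k-1}\times\square^{m-k-1}$, is obtained by composing the cubes of the faces $(0,\dots,k)$ and $(k,\dots,m)$.
\end{enumerate}
Thus a map $\partial\Delta[m]\to\N$ defines a map on $\partial\square^{m-1}$, and filling the simplex amounts to filling the cube.

\begin{defn}
For $n\geq1$, an \emph{$n$-stage} on $I$ is a map $Q$ from the $(n+1)$-skeleton of $NI$ to $\N$. Its cubes therefore have dimension at most $n$. A \emph{coherent diagram}, or $\infty$-stage, is a map $NI\to\N$.

A stage induces a functor $I\to\ho\C$, and so a diagram $\pi_*Q$. We abbreviate the module $\Omega^n\pi_*Q$ to $\Omega^n$. A simplicial subset $L\subseteq NI$ is \emph{admissible} if every simplex outside $L$ starts at an object $i$ with $Q_i\in\F$.
\end{defn}

Every functor $I\to\ho\C$ is induced by a $1$-stage: choose representative maps and homotopies. These may be prescribed in advance on a simplicial subset.

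\begin{lemma}\label{lobs}
Let $Q$ be an $n$-stage on $I$, and let $L$ be admissible. Suppose given an extension of $Q|_L$ to the $(n+2)$-skeleton of $L$. Then there is a cocycle $c(Q)\in C^{n+2}(I,L;\Omega^n)$ with the following properties.
\begin{enumerate}
\item Its class is unchanged if $Q$ is altered on the $(n+1)$-simplices outside $L$.
\item Its class is zero if and only if, after such an alteration, $Q$ extends to an $(n+1)$-stage agreeing with the given data on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $(n+2)$-simplex $\sigma$ outside $L$, the stage $Q$ defines a map on $\partial\square^{n+1}$. By \eqref{eloop}, this has a class $c(\sigma)\in\Omega^n(\sigma)$, which is zero exactly when $\sigma$ can be filled. The simplices of $L$ are already filled, and we put $c=0$ on them. Degenerate simplices are also filled, so $c$ is normalized.

Let $\tau=(f_1,\dots,f_{n+3})$ lie outside $L$. By \S\ref{snerve}, $Q$ defines a map from the $n$-skeleton of $\square^{n+2}$ to a simple space. By the homotopy addition theorem, the signed sum of the classes of the boundaries of the facets is zero. The terms of this sum are as follows.
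\begin{itemize}
\item The facet $t_k=0$ gives $(-1)^kc(d_k\tau)$, for $1\leq k\leq n+2$.
\item The facet $t_1=1$ gives $f_1^*c(d_0\tau)$.
\item The facet $t_{n+2}=1$ gives $(-1)^{n+3}(f_{n+3})_*c(d_{n+3}\tau)$.
\item Any other facet $t_k=1$ is a product of two cubes of dimension at most $n$. The map extends over it by (b), so it gives $0$.
\end{itemize}
The sum is $(Dc)(\tau)$, so $c$ is a cocycle.

An alteration of $Q$ changes the $n$-cubes of the nondegenerate $(n+1)$-simplices outside $L$, keeping their boundaries fixed. The difference classes form a normalized cochain $b\in C^{n+1}(I,L;\Omega^n)$, and every normalized cochain arises in this way. Now list the facets of $\square^{n+1}$ as above. Those with $t_k=1$ and $1<k<n+1$ are products of cubes of dimension less than $n$, and do not change. The others change $c$ by $Db$. Both assertions follow.
\end{proof}

The step from an $n$-stage to an $(n+1)$-stage leaves the $n$-skeleton alone. Hence, if the classes vanish successively for all $n$, the stages converge to a coherent diagram. Conversely, the stages obtained by restricting a coherent diagram have $c=0$.

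\section{Cohomology of resolutions}\label{ccalc}

We now identify the groups in Lemma \ref{lobs} for $I=\Gamma$ and $I=\Gamma\times[1]$. This section is purely algebraic.

\subsection{Quillen cohomology}\label{sres}
A \emph{resolution} of $J$ is a simplicial $\Pi$-algebra $B$ with an augmentation $\varepsilon:B\to cJ$ which is a weak equivalence at each $P\in\F$. In particular, $cJ$ itself is a resolution. Maps of resolutions are required to commute with the augmentations. A resolution $A$ is \emph{free} if the $A_p$ are free on sets of generators preserved by the degeneracies. The CW resolutions of \cite{B2} are of this kind.

Free resolutions exist. Moreover, a map out of a free resolution lifts through any levelwise surjection of simplicial $\Pi$-algebras with contractible kernel (see \cite[II, \S4]{Q2}). Indeed, such a surjection is a trivial Kan fibration at each $P$, so the nondegenerate generators can be lifted in order of dimension. In particular, a free resolution maps to every other resolution.

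For a $J$-module $M$, the \emph{Quillen cohomology} $H^*(J;M)$ is the cohomology of the cosimplicial abelian group $\Hom_J(A,M)$ of maps over $J$, where $A$ is a free resolution. Maps of free resolutions identify the groups obtained from different choices of $A$.

Call an $A$-module $G$ \emph{acyclic} if the simplicial abelian group $p\mapsto G_p(P,0)$ is contractible for every $P\in\F$.

\begin{lemma}\label{lvan}
If $A$ is a free resolution and $G$ is an acyclic $A$-module, then $H^m(\Gamma;G)=0$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Since each $A_p$ is free, $C^*(\Gamma;-)$ is exact on $A$-modules. Embed $G$ in the coinduced module $\widehat G$ given by
$$\widehat G_p(P,x)=\prod_{g:p\to r}G_r(P,A(g)x),$$
where $g$ runs over all arrows of $\Gamma$ with source $p$. An arrow $f$ acts by $(f_*y)_g=y_{gf}$, and the embedding is $y\mapsto(G(g)y)_g$.

First, $H^m(\Gamma;\widehat G)=0$ for $m\geq1$. An $m$-cochain is a function $c(f_1,\dots,f_m;g)$ with values in $G(gf_m\cdots f_1)$. Put
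$$b(f_1,\dots,f_{m-1};g)=c(f_1,\dots,f_{m-1},g;\id).$$
If $c$ is a cocycle, the equation $(Dc)(f_1,\dots,f_m,g;\id)=0$ reads $Db+(-1)^{m+1}c=0$.

Second, $\widehat G$ is acyclic. A map from a simplicial set $K$ to $\widehat G(P,0)$ is the same as an arbitrary family of functions $K_r\to G_r(P,0)$, so it extends along any inclusion. Therefore $\widehat G/G$ is acyclic too.

Finally, $H^0(\Gamma;E)$ is the group of simplicial sections of $E\to A$, for any module $E$. The surjection $\widehat G\to\widehat G/G$ has contractible kernel, so by \S\ref{sres} every section of $\widehat G/G$ lifts to $\widehat G$. The long exact sequence now gives
$$H^1(\Gamma;G)=0,\qquad H^{m+1}(\Gamma;G)\cong H^m(\Gamma;\widehat G/G)\quad(m\geq1).$$
The Lemma follows by induction on $m$.
\end{proof}

\begin{prop}\label{pcomp}
Let $\varphi:A\to B$ be a map of resolutions of $J$, with $A$ free. For $m,n\geq1$, the augmentation induces an isomorphism
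$$H^m(\Gamma;\varphi^*\Omega^nB)\cong H^m(J;\Omega^nJ).$$
\end{prop}

\begin{proof}
On the fibers over $0$, the map of $A$-modules $\varphi^*\Omega^nB\to\varepsilon^*\Omega^nJ$ is $B(\Sigma^nP)\to cJ(\Sigma^nP)$. This is onto, with contractible kernel, because $B$ is a resolution. By Lemma \ref{lvan}, the map is an isomorphism on $H^m(\Gamma;-)$ for $m\geq1$.

For $f:p\to q$, the group $(\varepsilon^*\Omega^nJ)(f)=\Hom_J(A_p,\Omega^nJ)$ depends only on $p$. So $C^*(\Gamma;\varepsilon^*\Omega^nJ)$ is the standard complex for the derived limits of the cosimplicial abelian group $\Hom_J(A,\Omega^nJ)$. The derived limits of any cosimplicial abelian group are its cohomology groups \cite[XI, \S\S6--7]{BK}.
\end{proof}

\subsection{cylinders}
Let $G$ be an $A$-module and $(K,K')$ a pair of simplicial sets. Consider the cochains on $N\Gamma\times K$ which vanish on $N\Gamma\times K'$, with coefficients pulled back from $G$ along the projection to $N\Gamma$. They form the diagonal of a bicosimplicial abelian group. The Eilenberg--Zilber theorem (see \cite[2.9]{DP}) thus gives a natural chain equivalence
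\begin{equation}\label{eez}
C^*(\Gamma\times(K,K');G)\simeq\Hom\bigl(C_*(K,K'),C^*(\Gamma;G)\bigr).
\end{equation}

From now on, $I=\Gamma\times[1]$. Its ends are $I_0$ and $I_1$, and their union is $\partial I$. A map $\varphi:A\to B$ is an $I$-diagram, and $\Omega^n$ denotes the module over it given by $\Omega^nA\to\Omega^nB$.

\begin{prop}\label{pcyl}
For $\varphi$ as in Proposition \ref{pcomp} and $m,n\geq1$:
\begin{enumerate}
\item $H^{m+1}(I,\partial I;\Omega^n)\cong H^m(J;\Omega^nJ)$;
\item $H^{m+1}(I,I_1;\Omega^n)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $G=\varphi^*\Omega^nB$. If a simplex runs from $I_0$ to $I_1$, its coefficient group is the value of $G$ on its projection to $N\Gamma$. Hence
$$C^*(I,\partial I;\Omega^n)=C^*(\Gamma\times(\Delta[1],\partial\Delta[1]);G),$$
and (1) follows from \eqref{eez} and Proposition \ref{pcomp}.

Using $\Omega^nA\to G$ on $I_0$, this identification extends to a cochain map
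$$C^*(I,I_1;\Omega^n)\longrightarrow C^*(\Gamma\times(\Delta[1],\{1\});G),$$
whose target has zero cohomology by \eqref{eez}. On the quotient complexes it is $C^*(\Gamma;\Omega^nA)\to C^*(\Gamma;G)$. This is a cohomology isomorphism in positive degrees, by Proposition \ref{pcomp} for $\id_A$ and for $\varphi$. The five lemma gives (2).
\end{proof}

\section{Obstructions for $\Pi$-algebras}\label{cobs}

It remains to combine the two preceding sections.

\subsection{stages of a resolution}
An \emph{$n$-stage of} a resolution $B$ is an $n$-stage $R$ on $\Gamma$ with an isomorphism $\pi_*R\cong B$. When $B$ is free, we require that each $R_p$ lie in $\F$. For $n=\infty$ we call $R$ a \emph{realization} of $B$. For example, if $J=\pi_*X$, then $cX$ realizes $cJ$.

By \eqref{eyon}, a free resolution $A$ is a functor $\Gamma\to\ho\F$, so it has a $1$-stage. Likewise, a map $\varphi:A\to B=\pi_*R$ determines a functor $I\to\ho\C$, for which $I_1$ and $\partial I$ are admissible. An $n$-stage inducing this functor, with ends $Q$ and $R$, is an \emph{$n$-stage of a map} $Q\to R$ over $\varphi$. For $n=\infty$ we simply call it a map.

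\begin{defn}
For an $n$-stage $Q$ of a free resolution of $J$, the \emph{characteristic class} $\chi_n(Q)\in H^{n+2}(J;\Omega^nJ)$ is the image of $[c(Q)]$ under the isomorphism of Proposition \ref{pcomp}, with $\varphi=\id$.
\end{defn}

Lemma \ref{lobs}, with $L$ empty, now gives:

\begin{thm}\label{texist}
The class $\chi_n(Q)$ is zero if and only if the restriction of $Q$ to the $n$-skeleton extends to an $(n+1)$-stage. A free resolution has a realization if and only if the successive stages can be chosen so that every $\chi_n$ vanishes.\qed
\end{thm}

\begin{prop}\label{plift}
Let $\varphi:A\to B$ be a map of resolutions, with $A$ free, and let $R$ be an $n$-stage of $B$, where $1\leq n\leq\infty$. Then there are an $n$-stage $Q$ of $A$ and an $n$-stage of a map $Q\to R$ over $\varphi$.
\end{prop}

\begin{proof}
Start with a $1$-stage on $I$ agreeing with $R$ on $I_1$, and apply Lemma \ref{lobs} repeatedly. The obstructions lie in $H^{k+2}(I,I_1;\Omega^k)$ for $1\leq k<n$, and these groups vanish by Proposition \ref{pcyl}(2).
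\end{proof}

In particular, if $J=\pi_*X$, every free resolution of $J$ has a realization $Q$ with a map $Q\to cX$ over $\varepsilon$.

\subsection{passage to spaces}\label{squote}
We need the following two standard results.
\begin{enumerate}
\item[(R)] Every coherent diagram in $\C$ is equivalent to a strictly commuting one (\cite{V} for spaces, \cite[Theorem 7.9.8]{C} in general). The homotopy colimit $|R|$ of a coherent diagram is functorial for coherent maps, and is the usual one on strict diagrams (cf.\ \cite[\S4.2.4]{L}).
\item[(S)] For a simplicial object $R$ in pointed connected spaces, there is a first quadrant spectral sequence $E^2_{s,t}=\pi_s\pi_tR\Rightarrow\pi_{s+t}|R|$, with edge homomorphism induced by $R_0\to|R|$ (\cite{Q1}, \cite[Theorem B.5]{BF}).
\end{enumerate}
If $R$ realizes a resolution of $J$ by connected spaces, the spectral sequence collapses. Thus $R_0\to|R|$ induces an isomorphism of $\Pi$-algebras $J\cong\pi_*|R|$. Consequently, a map $Q\to R$ over a map of resolutions gives a weak equivalence $|Q|\simeq|R|$ inducing the identity of $J$.

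\begin{thm}\label{treal}
Let $\C$ be the category of pointed spaces, and let $A$ be any free resolution of a $\Pi$-algebra $J$. The following are equivalent:
\begin{enumerate}
\item $J\cong\pi_*X$ for some space $X$.
\item The successive stages of $A$ can be chosen so that $\chi_n=0$ for all $n\geq1$.
\item $A\cong\pi_*Q$ for some simplicial pointed connected space $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Given (1), Proposition \ref{plift} for $\varepsilon:A\to cJ$ provides a realization of $A$, so (2) holds by Theorem \ref{texist}. Given (2), the same theorem provides a realization, and (R) gives (3). Given (3), take $X=|Q|$ and use (S).
\end{proof}

This proves Theorem B. We turn to the comparison of realizations, again in a general $\C$.

\begin{defn}
Let $\varphi:A\to B$ be a map of resolutions, with $A$ free, and let $Q$ and $R$ be realizations of $A$ and $B$. An $n$-stage $v$ of a map $Q\to R$ over $\varphi$ has a cocycle $c(v)\in C^{n+2}(I,\partial I;\Omega^n)$. Its \emph{difference obstruction} $\delta_n(v)\in H^{n+1}(J;\Omega^nJ)$ is the image of $[c(v)]$ under the isomorphism of Proposition \ref{pcyl}(1).
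\end{defn}

A $1$-stage $v$ always exists, and Lemma \ref{lobs}, with $L=\partial I$, gives:

\begin{thm}\label{tdiff}
The class $\delta_n(v)$ is zero if and only if the restriction of $v$ to the $n$-skeleton extends to an $(n+1)$-stage of a map $Q\to R$. There is a map $Q\to R$ over $\varphi$ if and only if the successive stages can be chosen so that every $\delta_n$ vanishes.\qed
\end{thm}

For $\varphi=\id_A$ such a map is a levelwise equivalence, by \eqref{eyon}. So the $\delta_n$ are the obstructions to the equivalence of two realizations of one free resolution. To compare two spaces, it is quicker to take $B=cJ$:

\begin{thm}\label{tequiv}
Let $X$ and $X'$ be pointed connected spaces with $\pi_*X\cong J\cong\pi_*X'$. Choose a free resolution $A$ of $J$, and a realization $Q\to cX$ as in Proposition \ref{plift}. The obstructions $\delta_n$ to a map $Q\to cX'$ over $\varepsilon$ can all be made to vanish if and only if there is a weak equivalence $X\simeq X'$ inducing the identity of $J$.
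\end{thm}

\begin{proof}
If they vanish, we have maps $cX\leftarrow Q\to cX'$. By \S\ref{squote} these give weak equivalences $X\leftarrow|Q|\to X'$ inducing the identity of $J$. Conversely, given such an equivalence $X\to X'$, compose $Q\to cX$ with $cX\to cX'$ and apply Theorem \ref{tdiff}.
\end{proof}

This proves Theorem A. Finally, we check that the classes are unaffected by a change of resolution, or by passing to an equivalent stage.

\begin{prop}\label{pinv}
Let $\varphi:A'\to A$ be a map of free resolutions of $J$.
\begin{enumerate}
\item If there is an $n$-stage $u$ of a map $Q'\to Q$ over $\varphi$, then $\chi_n(Q')=\chi_n(Q)$. Such $Q'$ and $u$ exist for every $n$-stage $Q$ of $A$.
\item Let $u:Q'\to Q$ be a map of realizations over $\varphi$, and let $v$ be an $n$-stage of a map $Q\to R$. Then $u$ and $v$ extend to an $n$-stage $z$ on $\Gamma\times[2]$. For any such $z$, the resulting $n$-stage $w$ of a map $Q'\to R$ has $\delta_n(w)=\delta_n(v)$.
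\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be the $A'$-module $\varepsilon^*\Omega^nJ$. Composing with the augmentations, and precomposing with the maps out of $A'$, turns a cochain with coefficients in $\Omega^n$ into one with coefficients pulled back from $M$.

(1) In this way $c(u)$ yields a cocycle in $C^{n+2}(\Gamma\times\Delta[1];M)$. Its restrictions to the two ends represent $\chi_n(Q')$ and $\chi_n(Q)$, and they are cohomologous by \eqref{eez}. Existence is Proposition \ref{plift}.

(2) The data define an $n$-stage on $L=N\Gamma\times\Lambda$, where $\Lambda\subset\Delta[2]$ is the union of the edges $01$ and $12$. Every simplex outside $L$ runs from level $0$ to level $2$, so its coefficients are pulled back from $\Gamma$. Since $C_*(\Delta[2],\Lambda)$ is contractible, \eqref{eez} shows that $H^*(\Gamma\times[2],L;\Omega^k)=0$ for all $k\geq1$. Thus $z$ exists by Lemma \ref{lobs}.

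Now let $K'$ be the union of the edge $01$ and the vertex $2$. Over $K'$ we have the coherent diagrams $u$ and $R$, so $c(z)$ yields a cocycle in $C^{n+2}(\Gamma\times(\Delta[2],K');M)$. Its restrictions to the edges $02$ and $12$ represent $\delta_n(w)$ and $\delta_n(v)$. These edges are homologous in $(\Delta[2],K')$, so the two classes agree by \eqref{eez}.
\end{proof}

\begin{remark}
We used spaces only through (S) and the fact that $\pi_*$ detects weak equivalences of connected spaces. In any $\C$, Theorems \ref{texist} and \ref{tdiff}, together with (R), govern the realizations of a free resolution by simplicial objects. Theorems A and B themselves hold whenever the analogues of those two facts do. This includes simplicial groups, simplicial modules and simplicial Lie algebras over $\mathbb Q$, where $|R|$ is the diagonal and (S) is the spectral sequence of \cite{Q1}.

Our stages take the place of the Postnikov sections in \cite{B2}. We have not compared the two constructions cocycle by cocycle, and Theorems A and B do not require it. Nor do we recover the description of the whole moduli space of realizations in \cite{BDG,P}.
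\end{remark}

\end{document}
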